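\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}_\rho}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A short convergence proof for nonlocal MFGs]{A short convergence
proof for semi-Lagrangian approximations of nonlocal Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the convergence theorems of
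Chowdhury, Ersland, and Jakobsen for semi-Lagrangian approximations of
Mean Field Games with nonlocal diffusion. It covers both the degenerate
case in one dimension and the nondegenerate case in any dimension. The
proof rests on one consistency estimate and one inequality for slopes. It
needs no comparison principle, no bound on the density of the L\'evy
measure, and no restriction on the mollification parameter. It also shows
that the original CFL conditions omit one requirement, which is automatic
for symmetric L\'evy measures. We prove that this requirement is necessary
and sufficient for the conclusions to hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the numerical approximation of the Mean Field
Game (MFG) system
\begin{equation}\label{mfg}
\begin{cases}
-u_t-\cL u+H(x,Du)=F(x,m(t)) &\text{in }(0,T)\times\rd,\\
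m_t-\cL^*m-\operatorname{div}(mD_pH(x,Du))=0 &\text{in }(0,T)\times\rd,\\
u(T,x)=G(x,m(T)),\quad m(0)=m_0 &\text{in }\rd,
\end{cases}
\end{equation}
with the nonlocal diffusion
\begin{equation}\label{levy}
\cL\phi(x)=\int_{|z|>0}\big[\phi(x+z)-\phi(x)-\one_{|z|<1}D\phi(x)\cdot z\big]\,d\nu(z).
\end{equation}
The Hamilton--Jacobi--Bellman (HJB) equation determines the value function
$u$ of a player who controls the drift of a jump process. The
Fokker--Planck--Kolmogorov (FPK) equation determines the distribution $m$
of the players. The couplings $F$ and $G$ are smoothing, and $\cL$ may
degenerate or vanish.

MFGs go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines
\cite{HMC}, and classical solutions of \eqref{mfg} are studied in
\cite{EJ}. Carlini and Silva introduced fully discrete semi-Lagrangian
(SL) schemes for MFGs with local or no diffusion \cite{CS14,CS15}. Building
on these and on the HJB scheme of \cite{CJ}, Chowdhury, Ersland, and
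Jakobsen \cite{CEJ} constructed an SL scheme for \eqref{mfg}. Their main
results, Theorems 4.1 and 4.3, give convergence along subsequences for
degenerate equations when $d=1$, and in all dimensions when $u$ is $C^1$ in
space. (We always refer to the arXiv version of \cite{CEJ}.) We know of no
other proof of these theorems. Later work on first order MFGs changes the
scheme, either to reach higher dimensions \cite{CSZ,CCS}, or to remove the
mollification at the price of a weaker notion of solution \cite{CC}.

\subsection*{Our contributions}\
\smallskip

{\bf A. A short proof.} The argument in \cite{CEJ} uses half-relaxed limits
with a comparison principle, a Lyapunov function from \cite{CJK}, separate
expansions of the scheme for consistency, tightness, and time continuity,
approximate semiconcavity estimates, and two different passages to the
limit. We replace these by three observations.
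\begin{enumerate}
\item (One consistency estimate) Both discrete equations are built from the
same transition operator, which we expand once (Lemma~\ref{lem:cons}). This
gives consistency and time continuity for both equations. Applied to the
bounded function $|x|^2/(R^2+|x|^2)$, it also gives tightness.
\item (One slope inequality) Along a coordinate line, the slope of the
interpolated value function increases by at most $c(s+\rho)$ over a
distance $s$, where $\rho$ is the mesh size. Mollification preserves this
inequality exactly. It yields both the convergence of gradients and the
$L^p$ bound on the densities.
\item (One passage to the limit) In both cases $u(t)$ is differentiable
$m(t)$-almost everywhere, and this is enough to identify the limit of the
FPK scheme.
\end{enumerate}
No result of \cite{CEJ} is used. Beyond basic real analysis we need only
the theorems of Arzel\`a--Ascoli, Prokhorov, Rademacher, and Skorokhod.

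Several ideas are borrowed. The compactness strategy, and the use of
discrete semiconcavity to control gradients and separate characteristics,
come from \cite{CS14,CS15,CEJ}. As in \cite{CEJ}, we get time continuity by
mollification and $L^p$ bounds from sums of weights. The HJB limit is
identified by the argument of Barles and Souganidis \cite{BS}. Viewing the
scheme as a consistent Markov chain follows Kushner and Dupuis \cite{KD},
and cut-off functions are a standard route to tightness for jump processes.
Reading hat functions as overlaps of cells is the area weighting of
\cite{MPS}, see also \cite{CSZ}.
\smallskip

{\bf B. The hypotheses.} We drop two assumptions of \cite{CEJ}: the bound on
the density of $\nu$, and the CFL condition on the mollification parameter.
One condition, \eqref{C2} below, has to be added. For some strongly
asymmetric $\nu$, the CFL conditions of \cite{CEJ} leave a spurious drift in
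the scheme, and the theorems as printed are then false
(Example~\ref{ex}). We show that \eqref{C2} is necessary for the
conclusions, whatever the data. Our results therefore contain those of
\cite{CEJ} in every case where the latter are true.
\smallskip

{\bf C. Higher dimensions.} A few more lines extend the degenerate case to
all $d$ when $D_{pp}H$ is diagonal, for instance when $H=\frac12|p|^2$.

\subsection*{Outline of the paper}
Section~\ref{sec:ass} contains the assumptions, and Section~\ref{sec:disc}
the scheme and its consistency estimate. The results are stated and
discussed in Section~\ref{sec:main}. Sections~\ref{sec:hjb}
and~\ref{sec:fpk} give the a priori estimates, and Section~\ref{sec:proof}
completes the proof. Two appendices treat the necessity of \eqref{C2} and
the extension in C. The main proof does not depend on them.

\section{Assumptions and Preliminaries}\label{sec:ass}

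We write $\|\cdot\|_0$ for the supremum norm and
$\langle\mu,\phi\rangle=\int\phi\,d\mu$. The set $P(\rd)$ of probability
measures carries the metric
\[
d_0(\mu,\mu')=\sup\{\langle\mu-\mu',f\rangle:\ \|f\|_0,\|Df\|_0\le1\},
\]
which induces weak convergence. Constants $C$ are uniform along the
sequence of discretisations considered. The Hamiltonian is
$H(x,p)=\sup_q\{p\cdot q-L(x,q)\}$. In the following list $C_0$ is a
constant, and the inequalities hold for all values of the arguments.

\begin{itemize}
\item[($\nu$0)] $\nu$ is a positive Radon measure on $\rd\setminus\{0\}$
and $\int1\wedge|z|^2\,d\nu<\infty$.
\item[(L1)] $L(x,\cdot)$ is finite, convex, and superlinear.
\item[(L2)] $|L(x,q)-L(y,q)|\le C_0|x-y|$.
\item[(L3)] $L(x+y,q)-2L(x,q)+L(x-y,q)\le C_0|y|^2$.
\item[(F1)] $|f(x,\mu)|\le C_0$ for $f=F,G$.
\item[(F2)] $|f(x,\mu)-f(y,\mu')|\le C_0(|x-y|+d_0(\mu,\mu'))$ for $f=F,G$.
\item[(F3)] $f(x+y,\mu)-2f(x,\mu)+f(x-y,\mu)\le C_0|y|^2$ for $f=F,G$.
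\item[(H0)] $H(\cdot,0)$ is bounded.
\item[(H1)] $D_pH$ is continuous, and bounded on $\rd\times B_R$ for each $R$.
\item[(H2)] $D_pH$ is $C^1$, with derivatives bounded on $\rd\times B_R$
for each $R$.
\item[(M)] $m_0\in P(\rd)$.
\item[(M')] $d=1$ and $m_0\in P(\R)\cap L^p(\R)$ for some $p\in(1,\infty]$.
\end{itemize}
By convex duality, the supremum defining $H$ is attained at $q=D_pH(x,p)$.

\begin{remark}
These are the assumptions of \cite{CEJ}, with the factor $|y|^2$ in (F3),
missing there by a misprint, restored. Condition (H0) is implicit in
\cite{CEJ}, which works with bounded solutions. Indeed, the first step of
the scheme \eqref{scheme} gives $|u_{N-1}+hH(\cdot,0)|\le C$ on the grid,
and $H(\cdot,0)$ is Lipschitz by (L2).
\end{remark}

\begin{definition}
Let $u\in C_b([0,T]\times\rd)$ and $m\in C([0,T],P(\rd))$.

(a) $u$ is a \emph{viscosity solution} of the HJB equation if
$u(T)=G(\cdot,m(T))$ and, for each $\phi\in C_b^{1,2}([0,T]\times\rd)$,
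\[
-\phi_t-\cL\phi+H(x,D\phi)-F(x,m(t))\le0\qquad(\text{resp.}\ \ge0)
\]
at every global maximum (resp.\ minimum) point of $u-\phi$ with $0<t<T$.
See \cite{BI} for equivalent formulations.

(b) Suppose that $Du$ is bounded and continuous in $(0,T)\times\rd$, or that
$Du$ is bounded and $m\in L^p((0,T)\times\rd)$ for some $p\in[1,\infty]$.
Then $m$ is a \emph{very weak solution} of the FPK equation if
\begin{equation}\label{weak}
\langle m(t)-m_0,\phi\rangle
=\int_0^t\big\langle m(s),\,\cL\phi-D_pH(\cdot,Du(s))\cdot D\phi\big\rangle\,ds
\end{equation}
for all $\phi\in C_c^\infty(\rd)$ and $t\in[0,T]$.

If both hold, $(u,m)$ is a \emph{viscosity-very weak solution} of
\eqref{mfg}.
\end{definition}

We measure test functions $\phi\in C_b^2(\rd)$ in the seminorm
\[
[\phi]=\|D\phi\|_0+\|D^2\phi\|_0+\int_{|z|\ge1}\|\phi(\cdot+z)-\phi\|_0\,d\nu(z).
\]
By ($\nu$0), $\cL\phi$ is continuous and $\|\cL\phi\|_0\le C[\phi]$. Fix a
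mollifier $0\le\varrho\in C_c^\infty(\rd)$ with integral one, and put
$f^\delta=f*\delta^{-d}\varrho(\cdot/\delta)$. For bounded Lipschitz $f$ and
$\delta$ in a bounded range,
\begin{equation}\label{moll}
\|f^\delta-f\|_0\le C\delta\|Df\|_0,\qquad
[f^\delta]\le C\delta^{-1}(\|f\|_0+\|Df\|_0).
\end{equation}
Finally,
\begin{equation}\label{omega}
\omega_R(x)=\frac{|x|^2}{R^2+|x|^2}\qquad\text{satisfies}\qquad
[\omega_R]\to0\quad\text{as }R\to\infty.
\end{equation}
Indeed, its first two derivatives are $O(1/R)$, and
$\|\omega_R(\cdot+z)-\omega_R\|_0\le1\wedge C|z|/R$, so dominated
convergence applies.

\section{Discretisation of the MFG system}\label{sec:disc}

We recall the scheme of \cite[Section 3]{CEJ} in operator form. Its
parameters are the time step $h=T/N$, the mesh size $\rho$, the jump
cut-off $r\in(0,1)$, and the mollification radius $\epsilon$.

\subsection{The transition operator}
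Let $t_k=kh$, $x_i=i\rho$, $\cG=\rho\mathbb Z^d$, and
$E_i=x_i+[-\frac\rho2,\frac\rho2)^d$. Multilinear interpolation is
$I[v]=\sum_iv(x_i)\beta_i$, where
\begin{equation}\label{hat}
\beta_i(y)=\prod_{l=1}^d\Big(1-\frac{|y^l-x_i^l|}{\rho}\Big)_+
=\rho^{-d}\,|E_i\cap(y+E_0)|.
\end{equation}
Set
\[
\lambda_r=\nu(|z|\ge r),\qquad b_r=\int_{r\le|z|<1}z\,d\nu,\qquad
\sigma_r=\Big(\frac12\int_{|z|<r}zz^T\,d\nu\Big)^{1/2}.
\]
The columns of $\sigma_r$ are denoted by $\sigma_r^l$, so that
$|\sigma_r|^2:=\sum_l|\sigma_r^l|^2=\frac12\int_{|z|<r}|z|^2d\nu$. Let
$\kappa=e^{-h\lambda_r}$ and $\tau=\int_0^he^{-s\lambda_r}ds$. Then
\begin{equation}\label{kt}
\kappa+\tau\lambda_r=1,\qquad1-h\lambda_r\le\kappa\le\tau/h\le1.
\end{equation}
For a control $a\in\rd$, a bounded function $v$, and $x\in\cG$, define
\begin{equation}\label{Q}
Q_av(x)=\frac{\kappa}{2d}\sum_{l=1}^d\sum_\pm
I[v]\big(x-h(a+b_r)\pm\sqrt{hd}\,\sigma_r^l\big)
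+\tau\int_{|z|\ge r}I[v](x+z)\,d\nu(z).
\end{equation}
Since $\beta_j=\beta_0(\cdot-x_j)$, the operator $Q_a$ is convolution with a
probability measure on $\cG$.

\begin{lemma}[Consistency]\label{lem:cons}
Assume \textup{($\nu$0)} and fix $A>0$. For $\phi\in C_b^2(\rd)$ and
$|a|\le A$,
\[
\Big|\frac{Q_a\phi-\phi}{h}-\cL\phi+(a-\theta)\cdot D\phi\Big|
\le C\eta\,[\phi]\qquad\text{on }\cG,
\]
where $\theta=(\tau/h-\kappa)\,b_r$ and
$\eta=h+h\lambda_r+|\sigma_r|^2+\rho^2/h$.
\end{lemma}

\begin{proof}
Removing $I$ from \eqref{Q} changes $Q_a\phi$ by at most
$C\rho^2\|D^2\phi\|_0$. The $2d$ increments in the first term have mean
$-h(a+b_r)$ and mean square $h^2|a+b_r|^2+h|\sigma_r|^2$. The latter is at
most $Ch\eta$, because $|b_r|^2\le C\lambda_r$ by Cauchy--Schwarz. Next,
$\int_{|z|\ge r}(\phi(\cdot+z)-\phi)\,d\nu$ differs from
$\cL\phi+b_r\cdot D\phi$ by the part of \eqref{levy} over $|z|<r$, which is
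at most $|\sigma_r|^2\|D^2\phi\|_0$. Taylor's formula now gives
\[
Q_a\phi-\phi=-\kappa h(a+b_r)\cdot D\phi+\tau(\cL\phi+b_r\cdot D\phi)
+O(h\eta[\phi]).
\]
Divide by $h$ and use \eqref{kt}.
\end{proof}

\subsection{The coupled scheme}
Consider a sequence of parameters $(\rho_n,h_n,r_n,\epsilon_n)$, whose index
we usually suppress. The unknowns are bounded functions $u_k$ on $\cG$ and
weights $m_{i,k}$, for $0\le k\le N$, which solve
\begin{equation}\label{scheme}
\begin{cases}
u_k(x)=\displaystyle\inf_{a\in\rd}
\big\{hL(x,a)+hF(x,m_n(t_k))+Q_au_{k+1}(x)\big\},&x\in\cG,\\[4pt]
m_{i,k+1}=\sum_jm_{j,k}\,Q_{a_n(t_k,x_j)}\beta_i(x_j),&i\in\mathbb Z^d,\\[4pt]
u_N=G(\cdot,m_n(T)),\qquad m_{i,0}=m_0(E_i).
\end{cases}
\end{equation}
Here the subscript $n$ marks the extensions to $[0,T]\times\rd$:
\[
u_n(t)=I[u_{\lfloor t/h\rfloor}],\qquad
a_n(t,x)=D_pH\big(x,Du_n^\epsilon(t,x)\big),\qquad
m_n(t_k)=\rho^{-d}\sum_im_{i,k}\one_{E_i},
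\]
with $m_n$ affine in $t$ on each $[t_k,t_{k+1}]$, and $u_n^\epsilon$ the
mollification of $u_n$ in $x$. This is the system of
\cite[Section 3.5]{CEJ}. As in the theorems there, $(u_n,m_n)$ is any given
sequence of solutions.

The FPK scheme is easiest to use through the atomic measures
$\mu_n(t)=\sum_im_{i,\lfloor t/h\rfloor}\delta_{x_i}$. They are probability
measures, and for bounded $\phi$,
\begin{equation}\label{dual}
\langle\mu_n(t_{k+1}),\phi\rangle=\sum_jm_{j,k}\,Q_{a_n(t_k,x_j)}\phi(x_j).
\end{equation}
The measure $m_n(t_k)$ is the convolution of $\mu_n(t_k)$ with the uniform
distribution on $E_0$.

\section{Convergence to the MFG system}\label{sec:main}

\subsection{Convergence to viscosity-very weak solutions}
We let $n\to\infty$ under the conditions
\begin{gather}
\rho_n,\,h_n,\,r_n,\,\epsilon_n\to0,\qquad
\rho_n^2/h_n\to0,\qquad h_n\lambda_{r_n}\to0,\tag{C1}\label{C1}\\
h_n\lambda_{r_n}b_{r_n}\to0.\tag{C2}\label{C2}
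\end{gather}
Under \eqref{C1}, the quantities in Lemma~\ref{lem:cons} satisfy
$\eta_n\to0$ and $\theta_n=(\frac12+o(1))\,h_n\lambda_{r_n}b_{r_n}$. So
\eqref{C2} says exactly that $\theta_n\to0$.

\begin{thm}[Degenerate case, $d=1$]\label{thm:deg}
Assume \textup{($\nu$0), (L1)--(L3), (F1)--(F3), (H0)--(H2), (M')},
\eqref{C1}, and \eqref{C2}, and let $(u_n,m_n)$ solve \eqref{scheme}.
\begin{itemize}
\item[(i)] Every subsequence of $(u_n)$ has a further subsequence converging
locally uniformly on $[0,T]\times\R$ to a bounded continuous function.
\item[(ii)] $(m_n)$ is precompact in $C([0,T],P(\R))$. It is also
sequentially precompact in $L^1((0,T)\times\R)$ weak if $p<\infty$, and in
$L^\infty((0,T)\times\R)$ weak-$*$ if $p=\infty$.
\item[(iii)] Every limit point $(u,m)$ of $(u_n,m_n)$ is a viscosity-very
weak solution of \eqref{mfg}.
\end{itemize}
\end{thm}

In general dimension, nondegeneracy is expressed as in \cite{CEJ}:
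\begin{itemize}
\item[(U)] For each $m\in C([0,T],P(\rd))$, viscosity solutions $u$ of the
HJB equation in \eqref{mfg} satisfy $u(t)\in C^1(\rd)$ for $0<t<T$.
\end{itemize}

\begin{thm}[Nondegenerate case]\label{thm:nondeg}
Assume \textup{($\nu$0), (L1)--(L3), (F1)--(F3), (H0), (H1), (U), (M)},
\eqref{C1}, and \eqref{C2}, and let $(u_n,m_n)$ solve \eqref{scheme}. Then
$(m_n)$ is precompact in $C([0,T],P(\rd))$, and \textup{(i)} and
\textup{(iii)} hold with $\rd$ in place of $\R$.
\end{thm}

In either case the whole sequence converges if \eqref{mfg} has at most one
solution.

\subsection{Extension and discussion}

\subsubsection*{On the CFL conditions}
Theorems 4.1 and 4.3 of \cite{CEJ} assume that
$d\nu/dz\le C|z|^{-d-\sigma}$ for $|z|<1$, with $\sigma\in(0,2)$, and that
the parameters tend to zero with
\begin{equation}\label{oldcfl}
\rho^2/h\to0,\qquad h/r^\sigma\to0,\qquad\sqrt h/\epsilon\to0.
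\end{equation}
Then $\lambda_r\le Cr^{-\sigma}$, so \eqref{C1} holds. Condition \eqref{C2}
follows as well when $b_r$ is bounded. This is the case if $\sigma<1$, if
$\nu$ is symmetric, and for CGMY measures. Since $|b_r|^2\le C\lambda_r$,
\eqref{C2} also holds for the choice $r=h^{1/(2\sigma)}$ made in the
experiments of \cite{CEJ}. In general it does not follow from
\eqref{oldcfl}, and it cannot be omitted.

\begin{proposition}[Necessity]\label{prop:nec}
Assume the hypotheses of Theorem~\ref{thm:deg} or~\ref{thm:nondeg}, except
\eqref{C2}. If the conclusions of that theorem hold, then so does
\eqref{C2}.
\end{proposition}

The proof is in Appendix~\ref{app:nec}.

\begin{example}\label{ex}
Take $d=T=1$, $H=\frac12p^2$, $F=G=0$, $m_0=\one_{(0,1)}$, and
$d\nu=z^{-5/2}\one_{(0,1)}dz$, so that $\sigma=\frac32$. Choose $\rho=h$,
$r=h^{1/2}$, and $\epsilon=h^{1/4}$. The scheme decouples and is solvable
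with $u_n=0$, and all hypotheses of \cite[Theorem 4.1]{CEJ} hold. However,
\[
h\lambda_rb_r=\tfrac43r^2(r^{-3/2}-1)(r^{-1/2}-1)\to\tfrac43,
\]
so its conclusion fails. The discrete players have an extra drift
$\theta_n\to\frac23$.
\end{example}

This drift appears as the error term $hr^{1-2\sigma}$ in the proof of
\cite[Theorem 5.1(iv)]{CEJ}, where it is treated as negligible. It can also
be removed from the scheme. If $b_r$ is replaced by $\tau b_r/(h\kappa)$ in
\eqref{Q}, then Lemma~\ref{lem:cons} holds with $\theta=0$, and our proof
gives both theorems under \eqref{C1} alone.

\subsubsection*{The degenerate case in higher dimensions}
The restriction to $d=1$ in \cite{CS14,CEJ} comes from the lack of an $L^p$
bound for these schemes; see the introduction of \cite{CSZ}. We obtain such
a bound for a class of Hamiltonians in Appendix~\ref{app:multi}.

\begin{thm}\label{thm:multi}
Theorem~\ref{thm:deg} remains true for $d\ge2$ and
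$m_0\in P(\rd)\cap L^p(\rd)$, $p\in(1,\infty]$, provided that $D_{pp}H$ is
diagonal and $h_n=O(\epsilon_n^2)$.
\end{thm}

\section{On the SL scheme for the HJB equation}\label{sec:hjb}

From now on ($\nu$0), (L1)--(L3), (F1)--(F3), (H0), (H1), (M), and
\eqref{C1} are in force. Other assumptions are named where they are used.

\begin{lemma}[Estimates in space]\label{lem:space}
There are constants $c,K,A$, independent of $n$, such that:
\begin{itemize}
\item[(a)] $\|u_n\|_0\le C$, and $u_n(t)$ and $u_n^\epsilon(t)$ are
$K$-Lipschitz.
\item[(b)] For $w=u_n^\epsilon(t)$, $x\in\rd$, $s\ge0$, and $1\le l\le d$,
\begin{equation}\label{slope}
\partial_lw(x+se_l)-\partial_lw(x)\le c(s+\rho).
\end{equation}
\item[(c)] The infimum in \eqref{scheme} can be restricted to $|a|\le A$.
Moreover $|D_pH(x,p)|\le A$ for $|p|\le K$, and hence $|a_n|\le A$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\inf_aL(x,a)=-H(x,0)$, we have $\|u_k\|_0\le\|u_{k+1}\|_0+Ch$, which
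gives the first bound. The inequalities
\[
|v(x+y)-v(x)|\le c|y|,\qquad v(x+y)-2v(x)+v(x-y)\le c|y|^2\qquad(x,y\in\cG)
\]
are preserved by convolution with a probability measure and by infima.
Adding $hL+hF$ increases $c$ by at most $2C_0h$. By backward induction they
hold for every $u_k$ with $c=C_0(1+2T)$.

On a line parallel to $e_l$, the function $I[u_k]$ is a fixed convex
combination of one-dimensional interpolants along grid lines. It is thus
piecewise affine with nodes $\rho$ apart. Its slopes are bounded by $c$ and
increase by at most $c\rho$ at each node. This gives (a) with
$K=\sqrt d\,c$. A segment of length $s$ contains at most $s/\rho+1$ nodes,
so $I[u_k]$ satisfies \eqref{slope} for a.e.\ $x$. Mollifying gives (b).

For (c), let $a_0=D_pH(x,0)$, so that $|a_0|\le C$ and $L(x,a_0)=-H(x,0)$.
With $p=(K+1)a/|a|$, (H1) gives
\[
L(x,a)\ge p\cdot a-H(x,p)\ge L(x,a_0)+(K+1)|a|-C.
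\]
Also $|Q_au_{k+1}-Q_{a_0}u_{k+1}|\le hK|a-a_0|$ by (a). Hence $a_0$ is a
better control than $a$ once $|a|$ exceeds a constant $A$. By (H1), we may
enlarge $A$ to obtain the remaining claims.
\end{proof}

\begin{lemma}[Convergence of gradients]\label{lem:grad}
Suppose that $u_n(t)\to v$ locally uniformly, that $v$ is differentiable at
$x$, and that $y_n\to x$. Then $Du_n^\epsilon(t,y_n)\to Dv(x)$.
\end{lemma}

\begin{proof}
Integrating \eqref{slope}, we find for $w=u_n^\epsilon(t)$ and $s>0$ that
\begin{equation}\label{sandwich}
\frac{w(y+se_l)-w(y)}s-c(s+\rho)\le\partial_lw(y)
\le\frac{w(y)-w(y-se_l)}s+c(s+\rho).
\end{equation}
By \eqref{moll}, $u_n^\epsilon(t)\to v$ locally uniformly. Take $y=y_n$, let
$n\to\infty$, and then let $s\to0$.
\end{proof}

By Lemma~\ref{lem:space}(c), the HJB scheme reads $u_k=S_ku_{k+1}$, where
\[
S_kv(x)=\inf_{|a|\le A}\{hL(x,a)+hF(x,m_n(t_k))+Q_av(x)\}.
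\]
The operator $S_k$ is monotone and commutes with the addition of constants,
so it is nonexpansive in the supremum norm. Put
$H_A(x,p)=\max_{|a|\le A}\{p\cdot a-L(x,a)\}$. This function is continuous,
equals $H$ for $|p|\le K$, and is bounded by $C+A|p|$.
Lemma~\ref{lem:cons} gives, on $\cG$,
\begin{equation}\label{consS}
\frac{S_k\phi-\phi}h=\cL\phi-H_A(\cdot,D\phi)+F(\cdot,m_n(t_k))
+O\big((\eta_n+|\theta_n|)[\phi]\big).
\end{equation}

\begin{lemma}[Equicontinuity in time]\label{lem:time}
Under \eqref{C2}, $\|u_n(t)-u_n(s)\|_0\le C\sqrt{|t-s|+h}$.
\end{lemma}

\begin{proof}
Let $k<k'$, $\delta=\sqrt{t_{k'}-t_k}$, and $\phi=I[u_{k'}]^\delta$. By
\eqref{moll} and \eqref{consS}, we have $|\phi-u_{k'}|\le C\delta$ and
$|S_j\phi-\phi|\le Ch/\delta$ on $\cG$, for every $j$. Nonexpansiveness
yields
\[
\|u_k-u_{k'}\|_0\le2C\delta+\|S_k\cdots S_{k'-1}\phi-\phi\|_0
\le2C\delta+(k'-k)\,Ch/\delta=3C\delta.\qedhere
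\]
\end{proof}

\section{On the dual SL scheme for the FPK equation}\label{sec:fpk}

Let $\phi\in C_b^2(\rd)$. Since $|a_n|\le A$, we can insert
Lemma~\ref{lem:cons} into \eqref{dual} and sum over the time steps. For
$k\le k'$ this gives
\begin{equation}\label{dweak}
\begin{split}
\langle\mu_n(t_{k'})-\mu_n(t_k),\phi\rangle
={}&\int_{t_k}^{t_{k'}}\big\langle\mu_n(s),\,
\cL\phi-(a_n(s)-\theta_n)\cdot D\phi\big\rangle\,ds\\
&+O\big((t_{k'}-t_k)\,\eta_n[\phi]\big).
\end{split}
\end{equation}

\begin{lemma}[Tightness and equicontinuity]\label{lem:tight}
Under \eqref{C2}, the family $\{m_n(t)\}_{n,t}$ is tight, and
$d_0(m_n(t),m_n(s))\le C\sqrt{|t-s|}$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{dweak} is at most $C(t_{k'}-t_k)[\phi]$ in
absolute value. Take first $\phi=\omega_R$ and $k=0$. Moving mass within
cells changes the integral of $\omega_R$ by at most $C\rho\|D\omega_R\|_0$.
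Therefore
\[
m_n(t)(|x|\ge R)\le2\langle m_n(t),\omega_R\rangle
\le2\langle m_0,\omega_R\rangle+C[\omega_R].
\]
The last expression tends to $0$ as $R\to\infty$, by \eqref{omega} and
dominated convergence.

Next take $\phi=f^\delta$, with $\|f\|_0,\|Df\|_0\le1$ and
$\delta=\sqrt{t_{k'}-t_k}$. Then \eqref{moll} gives
$d_0(\mu_n(t_{k'}),\mu_n(t_k))\le C\delta$. Convolution with a probability
measure does not increase $d_0$, so the same holds for $m_n$ at grid times.
Affine interpolation in $t$ preserves the bound, up to a constant.
\end{proof}

\begin{lemma}[$L^p$ bound]\label{lem:Lp}
Assume \textup{(H2)} and \textup{(M')}. For large $n$ and all $t\in[0,T]$,
we have $\|m_n(t)\|_{L^p}\le C\|m_0\|_{L^p}$.
\end{lemma}

\begin{proof}
Fix $k$ and a sign, and put
$y_j=x_j-h(a_n(t_k,x_j)+b_r)\pm\sqrt h\,\sigma_r$. By \eqref{slope},
$Du_n^\epsilon(t_k)$ increases by at most $2c\rho$ from $x_j$ to $x_{j+1}$.
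The function $D_pH$ is nondecreasing in $p$ and Lipschitz on
$\R\times[-K,K]$. Hence $a_n(t_k,x_{j+1})-a_n(t_k,x_j)\le C_1\rho$, that is,
\begin{equation}\label{sep}
y_{j+1}-y_j\ge(1-C_1h)\rho.
\end{equation}
Let $C_1h\le\frac13$. Then at most three of the intervals $y_j+E_0$ overlap
a given cell $E_i$. They all become disjoint when each is shortened by
$C_1h\rho$. By \eqref{hat},
\begin{equation}\label{col}
\sum_j\beta_i(y_j)=\frac1\rho\sum_j|E_i\cap(y_j+E_0)|\le1+Ch.
\end{equation}
For the jump term in \eqref{Q}, note that $\sum_j\beta_i(x_j+z)=1$ for all
$z$. The nonnegative matrix $B_{ij}=Q_{a_n(t_k,x_j)}\beta_i(x_j)$ thus
satisfies $\sum_jB_{ij}\le1+Ch$ and $\sum_iB_{ij}=1$. By H\"older's
inequality, its norm on $\ell^p$ is at most $1+Ch$. So
$\|m_n(t_{k+1})\|_{L^p}\le(1+Ch)\|m_n(t_k)\|_{L^p}$. Iterate, and use that
$\|m_n(0)\|_{L^p}\le\|m_0\|_{L^p}$ by Jensen's inequality.
\end{proof}

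\section{Proof of convergence -- Theorems \ref{thm:deg} and \ref{thm:nondeg}}
\label{sec:proof}

\noindent\textbf{Step 1.} (Compactness) By Lemmas~\ref{lem:space}(a)
and~\ref{lem:time}, the piecewise affine in time interpolants of the
$I[u_k]$ are uniformly bounded, equicontinuous, and within $C\sqrt h$ of
$u_n$. The Arzel\`a--Ascoli theorem gives (i). Lemma~\ref{lem:tight}, with
the theorems of Prokhorov and Arzel\`a--Ascoli, gives precompactness of
$(m_n)$ in $C([0,T],P(\rd))$.

For the rest of the proof, consider any subsequence along which $u_n\to u$
locally uniformly and $m_n\to m$ in $C([0,T],P(\rd))$. Then $u(t)$ is
$K$-Lipschitz.

In the setting of Theorem~\ref{thm:deg}, Lemma~\ref{lem:Lp} implies that
$\|m(t)\|_{L^p}\le C$ for every $t$. The convergence
$\iint g\,m_n\to\iint g\,m$ holds for continuous $g$ with compact support,
and so by density for all $g\in L^{p'}((0,T)\times\R)$. For $p=\infty$ this
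is weak-$*$ convergence. For $p<\infty$ it covers all bounded $g$ with
compact support, and tightness extends it to all $g\in L^\infty$. This
proves (ii).
\medskip

\noindent\textbf{Step 2.} (The HJB equation) The terminal condition follows
from (F2). Let $\phi\in C_b^{1,2}$, and let $u-\phi$ have a global maximum,
which we may take to be $0$, at $(\bar t,\bar x)$ with $0<\bar t<T$. Put
$M=1+2\sup_n\|u_n\|_0$ and
\[
\psi(t,x)=\phi(t,x)+|t-\bar t|^2+M\omega_R(x-\bar x).
\]
Then $u_n-\psi\le u_n-u-|t-\bar t|^2-M\omega_R(x-\bar x)$, which is at most
$-\frac12$ outside a compact set independent of $n$. At grid points tending
to $(\bar t,\bar x)$, on the other hand, $u_n-\psi\to0$. Hence, for large
$n$, $u_n-\psi$ attains its maximum over the space-time grid at points
$(t_k,x_i)\to(\bar t,\bar x)$. Since $S_k$ is monotone and commutes with
constants,
\[
\psi(t_k,x_i)\le S_k\big(\psi(t_{k+1},\cdot)\big)(x_i).
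\]
Subtract $\psi(t_{k+1},x_i)$, divide by $h$, and let $n\to\infty$ using
\eqref{consS}. We obtain
\[
-\psi_t-\cL\psi+H_A(\bar x,D\psi)\le F(\bar x,m(\bar t))
\qquad\text{at }(\bar t,\bar x).
\]
At this point $\psi_t=\phi_t$ and $D\psi=D\phi$. Also $|D\phi|\le K$ there,
because $u(\bar t)$ is $K$-Lipschitz, so $H_A$ may be replaced by $H$.
Finally $|\cL\psi-\cL\phi|\le CM[\omega_R]$, and letting $R\to\infty$ gives
the subsolution inequality. At a minimum, subtract the two penalty terms and
reverse the inequalities. Thus $u$ is a viscosity solution.
\medskip

\noindent\textbf{Step 3.} (The FPK equation) For each $s\in(0,T)$, the
function $u(s)$ is differentiable $m(s)$-almost everywhere. In
Theorem~\ref{thm:deg} this follows from Rademacher's theorem, since
$m(s)\in L^p$. In Theorem~\ref{thm:nondeg} it follows from Step 2 and (U).
In that case $Du$ is also jointly continuous: passing to the limit in
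\eqref{sandwich} shows that $\partial_lu$ is both a supremum and an infimum
of continuous functions.

Fix $\phi\in C_c^\infty(\rd)$ and $s\in(0,T)$. Since
$d_0(\mu_n(t_k),m_n(t_k))\le C\rho$ and $m_n\to m$ uniformly in time,
$\mu_n(t)\to m(t)$ weakly for every $t$. By Skorokhod's representation
theorem \cite[Theorem 6.7]{Bi}, there are random variables $X_n$ and $X$,
with laws $\mu_n(s)$ and $m(s)$, such that $X_n\to X$ almost surely.
Lemma~\ref{lem:grad} and (H1) give
\[
a_n(s,X_n)\to D_pH(X,Du(s,X))\qquad\text{almost surely}.
\]
By bounded convergence,
\begin{equation}\label{limit}
\big\langle\mu_n(s),\,\cL\phi-a_n(s)\cdot D\phi\big\rangle
\to\big\langle m(s),\,\cL\phi-D_pH(\cdot,Du(s))\cdot D\phi\big\rangle,
\end{equation}
and the left-hand side is bounded uniformly in $n$ and $s$. Now take $k=0$
and $k'=\lfloor t/h\rfloor$ in \eqref{dweak}. Since $\theta_n,\eta_n\to0$
and $\mu_n(0)\to m_0$, the limit is \eqref{weak}. This proves (iii), and
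with it both theorems.\hfill$\square$

\appendix

\section{Proof of Proposition \ref{prop:nec}}\label{app:nec}

Suppose that the conclusions hold and \eqref{C2} fails. Along a subsequence,
$|\theta_n|$ is bounded away from $0$, $\theta_n/|\theta_n|\to e$, and
$(u_n,m_n)$ converges to a solution $(u,m)$. Lemmas~\ref{lem:space},
\ref{lem:grad}, and~\ref{lem:Lp} do not use \eqref{C2}, so \eqref{limit}
still holds. Comparing \eqref{dweak} with \eqref{weak} on $[0,T]$, we get
\[
\theta_n\cdot\int_0^T\langle\mu_n(s),D\phi\rangle\,ds\to0
\qquad\text{for all }\phi\in C_c^\infty(\rd).
\]
After division by $|\theta_n|$, this shows that the measure
$\int_0^Tm(s)\,ds$ has zero distributional derivative in the direction $e$.
It is then invariant under all translations along $e$, which is impossible
for a finite nonzero measure.\hfill$\square$

\section{Proof of Theorem \ref{thm:multi}}\label{app:multi}

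The dimension entered the proof of Theorem~\ref{thm:deg} only through
\eqref{col}. So it suffices to prove that $\sum_j\beta_i(y_j)\le1+Ch$ for
$y_j=x_j-ha_n(t_k,x_j)+\xi$, where $\xi\in\rd$ is fixed.

As $D_{pp}H$ is diagonal, $\partial_{p_l}H$ depends on $p$ only through
$p_l$. The proof of \eqref{sep} then gives
$y^l_{j+e_l}-y^l_j\ge(1-C_1h)\rho$. By \eqref{moll} and (H2), $a_n(t_k)$ is
Lipschitz with constant $C/\epsilon$. Hence
\[
|y_j-y_{j'}-(x_j-x_{j'})|_\infty\le\gamma\,|x_j-x_{j'}|_\infty,
\qquad\gamma=Ch/\epsilon,
\]
and $\gamma^2\le Ch$ by assumption. Let $\gamma\le\frac13$. Then at most
$4^d$ of the cubes $Y_j=y_j+E_0$ meet $E_i$. For $j\ne j'$, the volume
\[
|Y_j\cap Y_{j'}|=\prod_l\big(\rho-|y_j^l-y_{j'}^l|\big)_+
\]
is zero if $|j-j'|_\infty\ge2$, and at most $C_1h\rho^d$ if $j-j'=\pm e_l$.
In the remaining case two of its factors are at most $\gamma\rho$, so it is
at most $\gamma^2\rho^d$. All pairwise overlaps are therefore $O(h\rho^d)$.
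Integrate the inequality
$\sum_j\one_{Y_j}\le1+\sum_{j\ne j'}\one_{Y_j\cap Y_{j'}}$ over $E_i$, and
use \eqref{hat}.\hfill$\square$

\end{document}
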